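\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\unc}{\mathfrak{u}}
\newcommand{\bit}{\epsilon}
\newcommand{\Item}[1]{\item[\mbox{\rm (#1)}]}

\begin{document}

\title{A Note on Hazards and Subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which Boolean circuits are free of hazards? Extending a classical theorem of Eichelberger, Jukna [\emph{SIAM J. Discrete Math.}, 35 (2021)] showed that, among DeMorgan circuits, these are exactly the ones whose formal DNF contains every prime implicant, and whose formal CNF contains every prime implicate, of the computed function. We give a proof of this theorem in a few lines. It rests on one observation: a circuit has a stable output on a subcube exactly when the subcube fits inside a single one of the subcubes described by its formal terms and clauses. Both kinds of hazards are treated at once, and the argument extends to circuits with arbitrary gates.
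\end{abstract}

\maketitle

\noindent{\footnotesize {\bf Keywords:} Hazard-free circuits, prime implicants, subcubes}

\section{Introduction}

A circuit may compute the right Boolean function and still emit a short wrong pulse while its inputs are changing. The possibility of such a pulse is called a \emph{hazard}. Avoiding hazards is an old problem of switching theory~\cite{huffman,mccluskey}, and more recently it has become a topic of complexity theory~\cite{ikenmeyer,kw,arazi}.

Unless stated otherwise, a \emph{circuit} is a \emph{DeMorgan circuit}: its gates are ANDs and ORs of fanin two, and its inputs are variables, negated variables, and the constants $0$ and $1$.

The standard example already contains the idea of our proof. The circuit $xz\lor y\bar z$ accepts $(1,1,0)$ only through the term $y\bar z$, and accepts $(1,1,1)$ only through the term $xz$. While $z$ is changing, neither term can be relied upon. Geometrically, the subcubes of the two terms cover the edge $\{(1,1,0),(1,1,1)\}$ together, but neither of them covers it alone. We will see that every hazard, in a circuit of any depth, is of this kind.

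Huffman~\cite{huffman} proved that the OR of all prime implicants of a function is hazard-free. Eichelberger~\cite[Theorem~2]{eichelberger} proved that a DNF without contradictory terms is hazard-free exactly when no prime implicant is missing from it. The general case was settled by Jukna~\cite[Corollary~3]{jukna}: \emph{a circuit is hazard-free if and only if it syntactically produces all prime implicants and all prime implicates of its function.}

The only proof of this theorem known to us is the one in~\cite{jukna}. Even with its side results removed, it has four stages. The circuit is replaced by its formal DNF, using the laws of ternary logic. Monotonicity with respect to unstable bits is used to move a hazard to a prime implicant (see also \cite[Observation~1]{komarath}). The ternary values of the terms are analyzed there, which settles $1$-hazards. Finally, a duality lemma transfers the result to $0$-hazards.

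This note contains the following.
\begin{enumerate}
\item A proof of Jukna's theorem consisting of one induction over the gates (Lemma~\ref{lem:tiles}) and one appeal to maximality (Theorem~\ref{thm:main}). It needs no algebraic laws of ternary logic, no monotonicity lemma, no dual circuits, and no analysis of contradictory terms.
\item A short derivation of the criteria in \cite[Theorems~5 and~6]{jukna} for a hazard at a given vector (Theorem~\ref{thm:local}). These are not needed for item~(1).
\item An extension, by the same proof, to circuits with arbitrary gates (Proposition~\ref{prop:gates}).
\end{enumerate}

The ingredients have a history. For a change of one input, the criterion that a single term must cover both endpoints goes back to Huffman~\cite{huffman} and McCluskey~\cite{mccluskey}. Lemma~\ref{lem:tiles} is a geometric form of a part of the fact that a circuit and its formal DNF and CNF agree on ternary inputs \cite[Remark~1]{jukna}. The maximality step appears, for terms, in the proof of \cite[Theorem~5]{jukna}. Our contribution is to notice that, when these ideas are stated for subcubes and for both output values at once, nothing else is needed. No result of the cited papers is used in the proofs.

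Section~\ref{sec:prelim} contains only definitions. Section~\ref{sec:struct} proves items (1) and (2), and Section~\ref{sec:final} proves item~(3).

\section{Preliminaries}\label{sec:prelim}

The \emph{literals} are the variables $x_1,\ldots,x_n$ and their negations. A \emph{term} is an AND of literals and a \emph{clause} is an OR of literals. We identify both with their sets of literals; the empty term is $1$ and the empty clause is $0$. A term containing a pair $x_i,\bar x_i$ is a \emph{zero-term}, and a clause containing such a pair is a \emph{one-clause}.

An \emph{implicant} of a Boolean function $f$ is a term $t\leq f$ which is not a zero-term. An \emph{implicate} of $f$ is a clause $c\geq f$ which is not a one-clause. An implicant or implicate is \emph{prime} if its set of literals is minimal under inclusion among all implicants or implicates, respectively.

\subsection{Formal DNFs and CNFs}
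The terms and clauses \emph{produced} by a circuit are obtained by multiplying it out, without ever cancelling $x_i$ against $\bar x_i$. The rules are as follows.
\begin{itemize}
\item A literal produces itself, both as a term and as a clause. The constant $1$ produces only the empty term, and the constant $0$ only the empty clause.
\item $F_1\lor F_2$ produces all terms of $F_1$, all terms of $F_2$, and all clauses $c_1\lor c_2$, where $c_i$ is produced by $F_i$.
\item $F_1\land F_2$ produces all clauses of $F_1$, all clauses of $F_2$, and all terms $t_1\land t_2$, where $t_i$ is produced by $F_i$.
\end{itemize}
The terms produced at the output form the \emph{formal DNF} of the circuit, and the clauses form its \emph{formal CNF}. This is the definition of~\cite{jukna}, except that we do not list the vacuous term $0$ and the vacuous clause $1$.

\subsection{Ternary logic and hazards}
Following Kleene~\cite{kleene}, we add to the \emph{stable} bits $0$ and $1$ an \emph{unstable} bit $\unc=\frac12$, and read AND, OR and negation as $\min$, $\max$ and $x\mapsto 1-x$. In this way, a circuit $F$ has a value $F(\alpha)\in\{0,\unc,1\}$ on every vector $\alpha\in\{0,\unc,1\}^n$, and so do terms and clauses. The \emph{subcubes} of $\{0,1\}^n$ are the nonempty sets
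\[
A_\alpha=\{a\in\{0,1\}^n\colon a_i=\alpha_i \text{ whenever } \alpha_i\neq\unc\}.
\]

\begin{dfn}[Hazards]\rm
Let $F$ compute $f$, and let $\bit\in\{0,1\}$. The circuit $F$ has an \emph{$\bit$-hazard} at $\alpha$ if $A_\alpha\subseteq f^{-1}(\bit)$ and $F(\alpha)=\unc$. It is \emph{hazard-free} if it has neither $0$-hazards nor $1$-hazards.
\end{dfn}

\section{Structure of hazards}\label{sec:struct}

\subsection{Terms and clauses as subcubes}
The \emph{$1$-tiles} of a circuit $F$ are the Boolean sets $t^{-1}(1)$ for the terms $t$ produced by $F$. Its \emph{$0$-tiles} are the Boolean sets $c^{-1}(0)$ for the produced clauses~$c$.

Zero-terms and one-clauses give empty tiles. On all other terms, $t\mapsto t^{-1}(1)$ is an inclusion-reversing bijection onto the subcubes, and so is $c\mapsto c^{-1}(0)$ on all other clauses. Thus, prime implicants of $f$ correspond to the maximal subcubes of $f^{-1}(1)$, and prime implicates to the maximal subcubes of $f^{-1}(0)$. To produce one of them means to have its subcube as a $1$-tile or a $0$-tile, respectively.

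\begin{lem}\label{lem:tiles}
Let $\bit\in\{0,1\}$. Then $F(\alpha)=\bit$ if and only if $A_\alpha$ lies in some $\bit$-tile of~$F$.
\end{lem}

\begin{proof}
Use induction over the gates. A literal or a constant has value $\bit$ at $\alpha$ iff it has value $\bit$ on all of $A_\alpha$, which is the claim for inputs. Now let $\bit=1$; for $\bit=0$, exchange $\lor$ and $\land$.

The gate $F_1\lor F_2$ outputs $1$ iff at least one $F_i$ does, and its $1$-tiles are those of $F_1$ together with those of $F_2$. The gate $F_1\land F_2$ outputs $1$ iff both $F_i$ do, and its $1$-tiles are the intersections of a $1$-tile of $F_1$ with a $1$-tile of $F_2$. In both cases, the claim passes from $F_1$ and $F_2$ to the gate.
\end{proof}

\subsection{Hazard-free circuits}

\begin{thm}\label{thm:main}
Let $F$ be a DeMorgan circuit computing $f$. Then $F$ has no $1$-hazards if and only if it produces all prime implicants of $f$, and $F$ has no $0$-hazards if and only if it produces all prime implicates of~$f$.
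\end{thm}

\begin{proof}
Fix $\bit\in\{0,1\}$ and put $S=f^{-1}(\bit)$. We have to show that $F$ has no $\bit$-hazards iff every maximal subcube of $S$ is an $\bit$-tile.

By Lemma~\ref{lem:tiles} for Boolean vectors, the $\bit$-tiles lie inside $S$ and the $(1-\bit)$-tiles lie outside~$S$. So, for every subcube $A_\alpha\subseteq S$, the lemma excludes $F(\alpha)=1-\bit$ and gives
\begin{equation}\label{eq:key}
\text{$F$ has no hazard at $\alpha$}\iff F(\alpha)=\bit \iff \text{$A_\alpha$ lies in an $\bit$-tile.}
\end{equation}
If all maximal subcubes of $S$ are $\bit$-tiles, then the last condition always holds, because every subcube of $S$ lies in a maximal one. Conversely, an $\bit$-tile containing a maximal subcube of $S$ is itself a subcube of $S$, and hence equals it.
\end{proof}

This completes the proof of the characterization. Its statement in~\cite{jukna} also lists two reformulations in terms of the \emph{dual} circuit $F^d$, in which $\land$ is exchanged with $\lor$ and the constant $0$ with the constant $1$.

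\begin{cor}[Jukna's extension of Eichelberger's theorem]\label{cor:jukna}
For a DeMorgan circuit $F$ computing $f$, the following are equivalent.
\begin{enumerate}
\Item{1} $F$ is hazard-free.
\Item{2} Both $F$ and $F^d$ are free of $0$-hazards.
\Item{3} Both $F$ and $F^d$ are free of $1$-hazards.
\Item{4} Every prime implicant and every prime implicate of $f$ is produced by $F$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives (1)$\Leftrightarrow$(4). The map $x\mapsto 1-x$ exchanges $\min$ with $\max$ and $0$ with~$1$, so $F^d(\vec 1-\alpha)=1-F(\alpha)$ for all $\alpha$. Hence $F$ has an $\bit$-hazard at $\alpha$ iff $F^d$ has a $(1-\bit)$-hazard at $\vec 1-\alpha$, and both (2) and (3) restate~(1).
\end{proof}

\begin{ex}
The function $f=xz\lor y\bar z$ has the prime implicants $xz$, $y\bar z$, $xy$ and the prime implicates $x\lor\bar z$, $y\lor z$, $x\lor y$. The circuit $(x\lor\bar z)(y\lor z)$ produces all of these except $x\lor y$. So it has no $1$-hazards, but has a $0$-hazard at $(0,0,\unc)$. The circuit $(x\lor\bar z)(y\lor z)(x\lor y)$ produces all six, and is therefore hazard-free. It also produces the zero-terms $xz\bar z$ and $yz\bar z$, but their tiles are empty and play no role.
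\end{ex}

\subsection{Hazards at a given vector}
Let $t_\alpha$ be the term consisting of all literals with value $1$ at $\alpha$, and $c_\alpha$ the clause consisting of all literals with value $0$ at $\alpha$. Then $t_\alpha^{-1}(1)=A_\alpha=c_\alpha^{-1}(0)$. The next theorem contains Theorems~5 and~6 of~\cite{jukna}, where $t_\alpha$ or $c_\alpha$ is assumed to be prime throughout.

\begin{thm}\label{thm:local}
Let $F$ be a DeMorgan circuit computing $f$, and let $A_\alpha\subseteq f^{-1}(1)$. Assertions {\rm (1)--(4)} below are equivalent. If $t_\alpha$ is a prime implicant of $f$, they are also equivalent to~{\rm (5)}.
\begin{enumerate}
\Item{1} $F$ has a $1$-hazard at $\alpha$.
\Item{2} Some produced one-clause has value $\unc$ at $\alpha$.
\Item{3} Some produced one-clause shares no literal with $t_\alpha$.
\Item{4} No produced term has value $1$ at $\alpha$.
\Item{5} $t_\alpha$ is not produced.
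\end{enumerate}
The same holds after exchanging $0$ with $1$, terms with clauses, implicants with implicates, and $t_\alpha$ with $c_\alpha$.
\end{thm}

\begin{proof}
All definitions are symmetric under this exchange, so it suffices to prove the displayed version. Since $t(\alpha)=1$ means $A_\alpha\subseteq t^{-1}(1)$, the equivalence (1)$\Leftrightarrow$(4) is \eqref{eq:key}. So is (1)$\Leftrightarrow$(5), because the only $1$-tile that can contain a maximal subcube of $f^{-1}(1)$ is that subcube. A one-clause never has value $0$, which gives (2)$\Leftrightarrow$(3).

For (1)$\Leftrightarrow$(3), note that $F(\alpha)\neq 1$ iff some produced clause shares no literal with $t_\alpha$. This is the induction of Lemma~\ref{lem:tiles} again. It is clear at the inputs. Each of the two properties holds at an AND gate iff it holds for at least one predecessor, and at an OR gate iff it holds for both. Such a clause must be a one-clause. Otherwise its unstable literals could all be set to $0$, giving a point of $A_\alpha$ in a $0$-tile, although $f=1$ on $A_\alpha$.
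\end{proof}

\begin{rem}
By Theorem~\ref{thm:local}, a circuit producing no zero-terms has no $0$-hazards. For such circuits, Theorem~\ref{thm:main} therefore becomes Eichelberger's theorem.
\end{rem}

\begin{rem}
One may simplify by absorption, discarding at any gate a term or clause that properly contains another produced term or clause, respectively. This does not affect the conditions in either of the two inductions above, so all statements remain valid.
\end{rem}

\section{Final remarks}\label{sec:final}

The proof of Theorem~\ref{thm:main} uses only two properties of tiles: they are subcubes or empty, and they satisfy Lemma~\ref{lem:tiles}. It is therefore not tied to the DeMorgan basis.

Allow any function $g\colon\{0,1\}^k\to\{0,1\}$ as a gate. On a ternary input $\gamma$, let the gate output $\bit$ if $A_\gamma\subseteq g^{-1}(\bit)$, and $\unc$ if $g$ is not constant on $A_\gamma$. This is the usual \emph{hazard-free extension} of $g$ (see~\cite{ikenmeyer,kw}); for AND, OR and NOT, it is Kleene's. Keep the tiles of the inputs as before, and define the $\bit$-tiles of $g(F_1,\ldots,F_k)$ to be the sets
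\begin{equation}\label{eq:gates}
\bigcap_{i\colon \beta_i\neq\unc} Q_i\,,
\end{equation}
where $A_\beta$ is a maximal subcube of $g^{-1}(\bit)$ and $Q_i$ is a $\beta_i$-tile of $F_i$. An intersection over no indices is $\{0,1\}^n$. For AND and OR, this is the previous definition, while a NOT gate exchanges the $0$-tiles with the $1$-tiles.

\begin{prop}\label{prop:gates}
A circuit with arbitrary gates computing $f$ has no $\bit$-hazards if and only if every maximal subcube of $f^{-1}(\bit)$ is one of its $\bit$-tiles.
\end{prop}

\begin{proof}
An intersection of subcubes is a subcube or is empty, so only the induction step of Lemma~\ref{lem:tiles} needs to be checked. Let $\gamma=(F_1(\alpha),\ldots,F_k(\alpha))$. The gate $g$ outputs $\bit$ iff $A_\gamma$ lies in some maximal subcube $A_\beta$ of $g^{-1}(\bit)$. The inclusion $A_\gamma\subseteq A_\beta$ says that $F_i(\alpha)=\beta_i$ whenever $\beta_i\neq\unc$. By induction, this holds for some such $\beta$ iff $A_\alpha$ lies in one of the sets~\eqref{eq:gates}.
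\end{proof}

\end{document}
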